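\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\title{The critical curve of oriented percolation with random layers,\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study oriented site percolation on $\Z^d\times\Z_+$ in which each time layer receives its own random opening probability. Leproult and Vares (2026) showed that, for $d=1$, critical layers mixed with any positive density of supercritical ones percolate. We prove that this holds for every $d\ge1$, and that the critical layers may be replaced by strictly subcritical ones. We also locate the critical curve. At weak disorder, the critical value of the mean opening probability exceeds $p_c$ by the variance of the disorder, up to logarithmic factors. The proof combines a comparison of environments through their moments with a quantitative form of the Bezuidenhout--Grimmett construction. The latter also gives an explicit decay rate for the critical survival probability in every dimension.

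\medskip\noindent\textbf{MSC2020 subject classifications:} 60K35; 60K37; 82B43.
\end{abstract}

\section{Introduction}

Fix $d\ge1$. Our graph has sites $\Z^d\times\Z_+$ and oriented edges from $(x,n)$ to $(x\pm e_i,n+1)$, $1\le i\le d$. The last coordinate is called time, and $H_n:=\Z^d\times\{n\}$ is the $n$-th \emph{layer}. The \emph{environment} is an i.i.d.\ sequence $\xi=(\xi_n)_{n\ge1}$ with law $\nu$ on $[0,1]$. Given $\xi$, the sites are independent, and those of $H_n$ are open with probability $\xi_n$. An oriented path is \emph{open} if all its sites after the first are open. We write $\Theta(\nu)$ for the probability, averaged over $\xi$, that an infinite open path starts at the origin.

In the homogeneous model $\xi_n\equiv p$, we denote by $\theta_n(p)$ the probability that the origin is joined to $H_n$, by $\theta(p)$ its limit, and by $p_c\in(0,1)$ the critical point. When $\nu$ gives mass $\delta$ to $p_B$ and mass $1-\delta$ to $p_G\ge p_B$, the layers are called \emph{bad} and \emph{good} accordingly, and we write $\Theta(p_G,p_B,\delta)$.

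For $d=1$ the graph consists of two copies of the rotated square lattice, and the two-valued model is that of Kesten, Sidoravicius and Vares~\cite{KSV}. They obtained percolation for $p_G>p_c$, $p_B>0$ and $\delta$ sufficiently small; a shorter proof is due to Hil\'ario, S\'a, Sanchis and Teixeira~\cite{HSST}. Leproult and Vares~\cite{LV}, building on Archer et al.~\cite{Archer}, reached every $\delta<1$ in the case $p_B=p_c$. Their argument uses edge speeds and the box-crossing property of~\cite{DTT}, both of which are planar. For unoriented planar percolation, sparse random reinforcements are known to lower the threshold strictly~\cite{Brochette,BSSS}. In physics, the present model is known as directed percolation with temporal disorder~\cite{Jensen,BVH}.

\subsection{Main results}

For $p_G>p_c$ and $\delta\in(0,1)$, define the critical curve
\[
p_B^*=p_B^*(p_G,\delta):=\inf\{p_B:\Theta(p_G,p_B,\delta)>0\}.
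\]

\begin{theorem}\label{thm:main}
For every $d\ge1$, $p_G>p_c$ and $\delta\in(0,1)$, we have $p_B^*<p_c$. More precisely, put $\gamma:=p_G-p_c$ and $q:=1-\delta$.
\begin{enumerate}
\item[(i)] There is $c=c(d)>0$ such that
\[
\frac{c\,q\gamma}{\log^3(2/(q\gamma))}\ \le\ p_c-p_B^*\ \le\ \frac{q\gamma}{\delta}.
\]
\item[(ii)] For fixed $d$ and $\delta$, there are $c,C>0$ such that, for all small $\gamma$,
\[
\frac{c\,\gamma^2}{|\log\gamma|^3}\ \le\ p_B^*-\Bigl(p_c-\frac{q}{\delta}\,\gamma\Bigr)\ \le\ C\gamma^2|\log\gamma|^3 .
\]
\end{enumerate}
\end{theorem}

The main theorem of~\cite{LV} is the consequence $\Theta(p_G,p_c,\delta)>0$ in the case $d=1$. Part (ii) gives the exact slope of the critical curve at $(p_c,p_c)$ and the exponent of the next term. Both parts follow from a statement about general laws.

\begin{theorem}\label{thm:general}
There are $C,\eps_0>0$, depending only on $d$, such that the following holds for every law $\nu$ with mean $m=p_c+\eps$ and variance $v$.
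\begin{enumerate}
\item[(i)] If $\eps\le0$, then $\Theta(\nu)=0$.
\item[(ii)] If $0<\eps\le\eps_0$, $v\le \eps/(C|\log\eps|^3)$ and $\nu$ is carried by $[m-1/(C|\log\eps|^3),1]$, then $\Theta(\nu)>0$.
\item[(iii)] If $0<\eps\le\eps_0$, $v\ge C\eps|\log\eps|^3$ and $\nu$ is carried by $[p_c/2,1]$, then $\Theta(\nu)=0$.
\end{enumerate}
\end{theorem}

Two intermediate estimates seem worth recording. The first extends the theorem of~\cite{KSV} to all dimensions, with an explicit density.

\begin{theorem}\label{thm:quant}
There are $c,C>0$, depending only on $d$, such that:
\begin{enumerate}
\item[(i)] $\Theta(p_G,p_B,\delta)>0$ whenever $p_G>p_c$, $p_B>0$ and $\delta\le p_B^C\exp\bigl(-C\log^3\frac{2}{p_G-p_c}\bigr)$;
\item[(ii)] $\theta_n(p_c)\le C\exp\bigl(-c(\log n)^{1/3}\bigr)$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

Part (ii) quantifies the identity $\theta(p_c)=0$ of Bezuidenhout and Grimmett~\cite{BG}. For $d=1$ it is weaker than the polynomial bound of~\cite{DTT}. We know of no earlier explicit rate that is valid in every dimension.

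\begin{remark}
Suppose $\nu(\{0\})=0$ and $\Theta(\nu)>0$. Then the origin percolates with positive conditional probability for almost every $\xi$. Indeed, by Lemma~\ref{lem:thin} below, this property is unaffected by changing finitely many $\xi_n$ to other positive values, so the zero--one law applies, as in~\cite{KSV,LV}.
\end{remark}

\begin{remark}
We expect Theorems~\ref{thm:main} and~\ref{thm:general} to hold without the logarithms, but we have not proved this. The logarithms all come from the length scale in Proposition~\ref{prop:seeds}.
\end{remark}

\subsection{Sketch of the proof}

An oriented path meets each layer once. A layer therefore affects a connection only through the probability $\int(1-x)^k\,\nu(dx)$ that $k$ given sites in it are all closed. In Section~\ref{sec:compare} we use this to show that a weakly disordered environment is at least as good as one with $p_G=p_c+\eps/2$ and bad layers of density about $\exp(-c\eps/v)$. To exploit such a bound, we need a finite-size criterion at $p_c+\eps/2$ whose scale is much smaller than exponential in $1/\eps$.

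Sections~\ref{sec:seeds} and~\ref{sec:boxes} give such a criterion at scale $\exp(C|\log\eps|^3)$. The geometry is that of~\cite{BG}. The new point is the choice of seeds. A fully occupied cube is exponentially expensive in its volume, so we use instead sets that the process produces with probability polynomial in $\theta(p)$. In Section~\ref{sec:renorm} we cross the rare bad layers by a comparison with the defect model of~\cite{HSST}, as is done in~\cite{LV}. Section~\ref{sec:ext} proves extinction when the variance is too large, and Section~\ref{sec:end} collects the results.

\section{Comparing environments}\label{sec:compare}

We write $|x|$ for the supremum norm and $Q_r:=\{x\in\Z^d:|x|\le r\}$. For $A\subseteq\Z^d$, let $\zeta_n(A)$ be the set of $x$ such that an open path joins $A\times\{0\}$ to $(x,n)$. Let $\zeta^D_n(A)$ be the same set when only paths inside $D\times\Z_+$ are allowed. We omit $A$ when $A=\{0\}$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line.

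Set $\phi_\nu(k):=\int(1-x)^k\,\nu(dx)$. This section rests on the following comparison.

\begin{proposition}[Moment comparison]\label{prop:moments}
If $\phi_\nu(k)\le\phi_\mu(k)$ for all $k\ge1$, then $\Theta(\nu)\ge\Theta(\mu)$.
\end{proposition}

It is a case of the next lemma, a layered version of Kuulasmaa's comparison of avoidance probabilities~\cite{Kuulasmaa}.

\begin{lemma}\label{lem:avoid}
Let $\Gamma_1,\Gamma_2,\dots$ be independent random maps from a countable set $V$ to its finite subsets, and put $\Gamma_n(A):=\bigcup_{a\in A}\Gamma_n(a)$. Let $(Z_n)$ be finite random subsets of $V$, adapted to a filtration $(\mathcal F_n)$, with $Z_0$ deterministic. Suppose that, for all $n\ge1$, all finite $A$ and all $B\subseteq V$,
\[
\PP(Z_n\cap B=\emptyset\mid\mathcal F_{n-1})\le\PP(\Gamma_n(A)\cap B=\emptyset)\qquad\text{on }\{Z_{n-1}=A\}.
\]
Then $\PP(Z_n\ne\emptyset)\ge\PP(\Gamma_n\circ\dots\circ\Gamma_1(Z_0)\ne\emptyset)$ for all $n$.
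\end{lemma}

\begin{proof}
Take the maps independent of $(Z_n)$. Let $B_n:=V$ and $B_{i-1}:=\{a:\Gamma_i(a)\cap B_i\ne\emptyset\}$. The set $B_i$ is independent of $\Gamma_i$ and of $(Z_n)$. Conditioning on it gives
\[
\PP(Z_i\cap B_i=\emptyset)\le\PP(\Gamma_i(Z_{i-1})\cap B_i=\emptyset)=\PP(Z_{i-1}\cap B_{i-1}=\emptyset).
\]
Apply this for $i=n,\dots,1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Let $Z_n=\zeta_n$ under $\nu$, and let $\Gamma_n(a)$ be the set of open neighbors of $a$ in the $n$-th layer under $\mu$. If $k$ points of $B$ are adjacent to $A$, the two sides of the hypothesis of Lemma~\ref{lem:avoid} equal $\phi_\nu(k)$ and $\phi_\mu(k)$.
\end{proof}

\begin{corollary}\label{cor:rare}
Let $\nu$ have mean $m=p_c+\eps\in(p_c,1)$ and variance $v$, and let $K\ge1$. Suppose that $Kv\le(1-m)\eps/2$, and that $\nu$ is carried by the points $x\ge\max\{p_c/2,\ m-(1-m)/K\}$. Then
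\[
\Theta(\nu)\ge\Theta\bigl(p_c+\eps/2,\ p_c/4,\ e^{-p_cK/4}\bigr).
\]
\end{corollary}

\begin{proof}
Let $\mu$ be the two-valued law on the right, and let $X$ have law $\nu$. For $k\le K$, the centered variable $Y:=-k(X-m)/(1-m)$ is at most $1$. Hence $(1-X)^k\le(1-m)^ke^Y\le(1-m)^k(1+Y+Y^2)$, and
\[
\phi_\nu(k)\le(1-m)^k\Bigl(1+\frac{k^2v}{(1-m)^2}\Bigr)\le(1-m)^k\Bigl(1+\frac{k\eps}{2(1-m)}\Bigr)\le\Bigl(1-m+\frac\eps2\Bigr)^k\le\phi_\mu(k).
\]
For $k>K$, we have $\phi_\nu(k)\le(1-p_c/4)^{2k}\le e^{-p_cK/4}(1-p_c/4)^k\le\phi_\mu(k)$. Proposition~\ref{prop:moments} concludes.
\end{proof}

We end with two standard facts.

\begin{lemma}\label{lem:thin}
Consider, in a fixed environment, the event that some path of a given family is open. If the parameters of $j$ layers are multiplied by factors in $[s,1]$, the probability of this event is multiplied by at least $s^j$.
\end{lemma}

\begin{proof}
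Choose an open path of the family, then thin the $j$ layers independently. The path has at most one site in each of them, so it stays open with probability at least $s^j$.
\end{proof}

\begin{lemma}\label{lem:mf}
For $p>p_c$, we have $\theta(p)\ge p-p_c$.
\end{lemma}

\begin{proof}
We recall the argument of Duminil-Copin and Tassion~\cite{DT}. For a finite set of sites $S$ containing the origin, let $\varphi(S)$ be the expected number of $y\notin S$ reached from the origin by an open path whose other sites lie in $S$. Splitting an infinite path at its first exit from $S$ gives $\theta\le\varphi(S)\theta$. Thus $\varphi(S)\ge1$ for $p>p_c$.

Let $\mathcal S$ be the set of sites $(x,i)$, with $|x|\le i<n$, from which no open path reaches $H_n$. The event $\{\mathcal S=S\}$ depends only on the sites outside $S$. On this event, if $S$ contains the origin, the conditional expected number of closed sites that are pivotal for $\{\zeta_n\neq\emptyset\}$ is $\varphi(S)/p\ge1$. Russo's formula gives $(1-p)\theta_n'\ge1-\theta_n$. Integrating from $p_c$, we get $1-\theta_n(p)\le(1-p)/(1-p_c)$.
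\end{proof}

\section{Seeds of polynomial cost}\label{sec:seeds}

In this section and the next, the model is homogeneous with parameter $p$, and constants may also depend on an error parameter $\eta$.

Let $\Sigma$ be the group of signed permutations of the coordinates of $\Z^d$, and let $g:=|\Sigma|$. Given integers $w$ and $T$, a \emph{top target} is an image under $\Sigma$ of
\[
X^{\uparrow}:=[0,w]^d\times[T/2,T],
\]
and a \emph{side target} is an image under $\Sigma$ of
\[
X^{\to}:=\bigl([w/2,w]\times[0,w]^{d-1}\bigr)\times[0,T].
\]

\begin{proposition}[Seeds]\label{prop:seeds}
For every $\eta\in(0,1/2)$ there is $C$ with the following property. Let $\vt\in(0,1/2]$ and $L:=\lceil\exp(C\log^3(1/\vt))\rceil$, and suppose that $\theta_L(p)\ge\vt$. Then there are positive integers $w$ and $\ell\le T\le L$, and a family of non-empty subsets of $Q_w$, called \emph{seeds}, such that:
\begin{enumerate}
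\item[(a)] $\zeta_\ell^{Q_w}$ contains a seed with probability at least $\vt^C$;
\item[(b)] for every seed $A$ and every target $X$, with probability at least $1-\eta$ there are $(x,n)\in X$ and a seed $A'$ with $x+A'\subseteq\zeta^{Q_{2w}}_{n+\ell}(A)$.
\end{enumerate}
\end{proposition}

We first show that a surviving cluster must spread. Let $\rho_t(A)$ be the largest $|x|$ over $x\in\bigcup_{n\le t}\zeta_n(A)$, and let $\rho_t:=\rho_t(\{0\})$. For $t\ge1$, define the median radius
\[
W(t):=\min\{r\in\Z_+:\PP(\zeta_t\ne\emptyset,\ \rho_t\le r)\ge\theta_t/2\}.
\]
Then $1\le W(t)\le t$, and $\PP(\rho_t\ge W(t))\ge\theta_t/2$ by minimality.

\begin{lemma}\label{lem:spread}
Suppose that $\theta_t\ge\vt$, and let $M$ be a multiple of $5$. For every finite non-empty $A$,
\[
\PP\bigl(\zeta_{Mt}(A)\ne\emptyset,\ \rho_{Mt}(A)\le2W(t)\bigr)\le\bigl(1-(\vt/4d)^5\bigr)^{M/5}.
\]
\end{lemma}

\begin{proof}
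By symmetry, the cluster of a site advances by $W(t)$ in the direction $e_1$ within $t$ steps with probability at least $\vt/4d$. Restart from a site where this first happens, and repeat. The strong Markov property shows that the cluster advances by $5W(t)$ within $5t$ steps with probability at least $(\vt/4d)^5$.

At each time $5jt$, $0\le j<M/5$, choose a point of $\zeta_{5jt}(A)$ by a fixed rule. On the event of the lemma, such a point exists and lies in $Q_{2W(t)}$, and its cluster fails to make this advance. The Markov property gives the bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seeds}]
Put $\lambda:=\log(1/\vt)$ and
\[
\alpha:=(\eta/2)^g,\qquad\kappa:=(\vt/8g)^{2g},\qquad N:=\lceil\kappa^{-1}\log(2/\eta)\rceil,\qquad N':=2^{d+1}N.
\]
Let $M$ be the smallest multiple of $5$ for which the bound in Lemma~\ref{lem:spread} is less than $\min(\vt,\alpha)/2$. Let $J$ be the smallest integer with $2^J\ge3gN'$. Finally, put $R:=M^{J+1}+1$ and $I:=\lceil4\lambda/\alpha^2\rceil$. Each of $\log M$, $J$ and $I$ is $O(\lambda)$, so we can choose $C$ such that $R^I\le L$ and $\kappa\ge\vt^C$.

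By Lemma~\ref{lem:spread} and the definition of $W$,
\begin{equation}\label{eq:double}
W(Mt)>2W(t)\qquad\text{whenever }Mt\le L.
\end{equation}

\emph{Choice of the time scale.} We have $\theta_{R^I}\ge\vt\ge(1-\alpha^2/4)^I$. Hence some $\ell\in\{1,R,\dots,R^{I-1}\}$ satisfies
\begin{equation}\label{eq:plateau}
\theta_{R\ell}\ge(1-\alpha^2/4)\,\theta_\ell .
\end{equation}
Set $T:=M^{J+1}\ell$, so that $\ell+T=R\ell$. Set also $r:=W(\ell)$ and $Z:=\zeta_\ell^{Q_r}$.

Call $A\subseteq Q_r$ \emph{robust} if $\PP(\zeta_T(A)=\emptyset)\le\alpha^2$. By~\eqref{eq:plateau} and the Markov property, the probability that $\zeta_\ell$ is non-empty and has conditional probability more than $\alpha^2$ of dying in the next $T$ steps is at most $\theta_\ell/4$. On the other hand, $Z=\zeta_\ell\ne\emptyset$ with probability at least $\theta_\ell/2$. Therefore
\begin{equation}\label{eq:robust}
\PP(Z\text{ is robust})\ge\vt/4.
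\end{equation}

\emph{Choice of the width.} For robust $A$, let $w(A)$ be the largest integer $k$ such that $\PP(\rho_T(A)\ge k)\ge1-\alpha$. Lemma~\ref{lem:spread}, with $t=M^J\ell$, gives
\[
\PP\bigl(\rho_T(A)\le2W(M^J\ell)\bigr)\le\alpha^2+\alpha/2\le\alpha.
\]
Together with~\eqref{eq:double}, this yields $w(A)\ge2^{J+1}r\ge6gN'r$.

The events $\{\zeta_T^{Q_{w(A)}}(A)=\emptyset\}$ and $\{\rho_T(A)\le w(A)\}$ are decreasing, and together they imply $\zeta_T(A)=\emptyset$. The second has probability more than $\alpha$, by maximality of $w(A)$. By the Harris--FKG inequality, the first has probability at most $\alpha$.

Let $w$ be an integer median of $w(Z)$ given that $Z$ is robust. Then $w\ge6gN'r$. By~\eqref{eq:robust}, each of the following two properties holds for $A=Z$ with probability at least $\vt/8$:
\begin{equation}\label{eq:two}
\PP(\rho_T(A)\ge w)\ge1-\alpha,\qquad\qquad\PP(\zeta_T^{Q_w}(A)\ne\emptyset)\ge1-\alpha .
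\end{equation}
The first holds when $w(A)\ge w$, and the second when $w(A)\le w$.

\emph{Definition of the seeds.} Call two sites $(x,n)$ and $(x',n')$ \emph{separated} if $|x-x'|>2r$ or $|n-n'|\ge\ell$. For a target $X$, let $E(A,X)$ be the event that the open paths from $A$ inside $Q_w$ reach $N'$ pairwise separated sites of $X$. Say that $A\subseteq Q_r$ \emph{serves} $X$ if $\PP(E(A,X))\ge1-\eta/2$. A \emph{seed} is a set that serves every target.

Suppose $\rho_T(A)\ge w$. A path stopped when it first reaches $|x|=w$ takes every integer value of $|x|$ in $[w/2,w]$. It thus has at least $w/(6r)\ge gN'$ pairwise separated sites in the union of the side targets. Hence $\bigcup_{\sigma\in\Sigma}E(A,\sigma X^\to)$ occurs. Similarly, a path that stays in $Q_w$ until time $T$ has at least $T/(2\ell)\ge gN'$ pairwise separated sites in the union of the top targets.

The events $E(A,X)$ are increasing, and $\alpha^{1/g}=\eta/2$. By Harris--FKG, a set with the first property in~\eqref{eq:two} therefore serves some side target, and a set with the second serves some top target. The law of $Z$ is invariant under $\Sigma$, and $A$ serves $X$ if and only if $\sigma A$ serves $\sigma X$. Hence
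\[
\PP(Z\text{ serves }X)\ge\vt/8g\qquad\text{for every target }X.
\]
These events are themselves increasing, and there are at most $2g$ of them. Another application of Harris--FKG gives $\PP(Z\text{ is a seed})\ge\kappa$. This proves (a).

\emph{Production of a new seed.} Fix a seed $A$ and a target $X$. Go through the sites of $X$ reached from $A$ inside $Q_w$ in order of time, breaking ties by a fixed rule. Select a site whenever it is separated from all those selected before. The sites that are not separated from a given site can be covered by $2^{d+1}$ boxes, none of which contains two separated sites. So, on $E(A,X)$, at least $N$ sites are selected.

Call $(x,n)$ \emph{fertile} if the open paths from $(x,n)$ inside $x+Q_r$ produce at time $n+\ell$ a set $x+A'$ with $A'$ a seed. This event has probability at least $\kappa$, and it depends only on the region $(x+Q_r)\times(n,n+\ell]$. Separated sites have disjoint regions.

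Fix sites $z_1,\dots,z_j$. The event that these are the first $j$ selected sites depends only on the layers up to that of $z_j$. Its intersection with the event that none of $z_1,\dots,z_{j-1}$ is fertile is therefore independent of the region of $z_j$. By induction, the probability that $N$ sites are selected and none of the first $N$ is fertile is at most $(1-\kappa)^N\le\eta/2$. Since $r\le w$, this proves (b).
\end{proof}

\section{Crossing boxes}\label{sec:boxes}

We now steer the seeds as in~\cite{BG}, and state the outcome at a deterministic time.

\begin{proposition}[Finite-size criterion]\label{prop:box}
For every $\eta\in(0,1/2)$ there is $C$ with the following property. Let $\vt\in(0,1/2]$ and $L:=\lceil\exp(C\log^3(1/\vt))\rceil$, and suppose that $\theta_L(p)\ge\vt$. Then there are positive integers $w$ and $h\le L$, and an increasing family of non-empty subsets of $Q_{4w}$, called \emph{ready}, such that for each $y\in\{0,\pm we_1\}$,
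\[
\PP\Bigl(\bigl(\zeta_h^{Q_{6w}}(A)-y\bigr)\cap Q_{4w}\text{ is ready}\Bigr)\ge
\begin{cases}1-\eta&\text{if $A$ is ready,}\\ \vt^C&\text{if }\emptyset\ne A\subseteq Q_{4w}.\end{cases}
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:seeds} with error $\eta':=\eta^2/(576d)$, and set $h:=20dT$. A translate $x+A$ of a seed is called a seed \emph{centered at} $x$. A \emph{move} is an application of part (b) of that proposition, ended at the first time a new seed of the required kind is present. This time is a stopping time, so moves can be concatenated. A side move lasts at most $2T$, and a top move lasts between $T/2$ and $2T$. We say that a process \emph{arrives at} $y$ if, at some time in $[h-2T,h]$, it contains a seed centered in $y+Q_w$. By stationarity, we may allow negative starting times.

\emph{Steering.} Let $y\in\{0,\pm we_1\}$. Start from a seed centered at $x\in Q_{4w}$, at a time in $[-2T,T]$. In every move, choose the signs of the target so that each coordinate of the center moves towards the corresponding coordinate of $y$. Each coordinate then either stays between its old value and that of $y$, or ends within distance $w$ of the latter.

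As long as $|x_i-y_i|>w$ for some $i$, make a side move along $e_i$. It reduces $|x_i-y_i|$ by at least $w/2$. At most $8d$ such moves are needed, and they end by time $(16d+1)T\le h-2T$. Then make top moves until the time enters $[h-2T,h]$; at most $40d$ are needed.

The process thus arrives at $y$ with probability at least $1-48d\eta'=1-\eta^2/12$. The centers stay in $Q_{4w}$, so the paths used stay in $Q_{6w}$. If $x\in Q_w$, the centers stay in $Q_{2w}$ and the paths stay in $Q_{4w}$.

\emph{Ready sets.} Call $A\subseteq Q_{4w}$ ready if the process $\zeta^{Q_{4w}}(A)$ arrives at all three points $0,\pm we_1$ with probability at least $1-\eta/2$. This is an increasing property, and it fails for the empty set.

Start from a seed centered in $Q_w$ at a time in $[-2T,0]$, and confine the process to $Q_{4w}$. By the steering estimate, it arrives at all three points with probability at least $1-\eta^2/4$. By the Markov property and Markov's inequality, its state at time $0$ is ready with probability at least $1-\eta/2$.

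Translate this statement by $(y,h)$, and apply it at the first arrival at $y$. We find that an arrival at $y$ is followed, with conditional probability at least $1-\eta/2$, by the presence at time $h$ of the translate by $y$ of a ready set. The additional paths stay in $y+Q_{4w}\subseteq Q_{6w}$. This gives the first bound.

For the second bound, any $x\in A$ produces a seed centered at $x$ at time $\ell$ with probability polynomial in $\vt$, by Proposition~\ref{prop:seeds}(a). We then steer to $y$ and obtain a ready set as above, with conditional probability at least $1/4$. It remains to enlarge $C$.
\end{proof}

\section{Renormalization}\label{sec:renorm}

We return to the model with good and bad layers.

\begin{proposition}\label{prop:renorm}
There is $C$ with the following property. Let $\vt\in(0,1/2]$ and $L:=\lceil\exp(C\log^3(1/\vt))\rceil$. If $\theta_L(p_G)\ge\vt$, $0<p_B\le p_G$ and $0\le\delta\le p_B^C\exp(-C\log^3(1/\vt))$, then $\Theta(p_G,p_B,\delta)>0$.
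\end{proposition}

The multiscale input is the following result; see also its restatement in~\cite[Section~7]{LV}.

\begin{theorem}[{\cite[Theorem~8.2]{HSST}}]\label{thm:HSST}
There is $c_0\in(0,1/2)$ such that the following holds. Let $(\chi_n)_{n\ge0}$ be i.i.d.\ with $\PP(\chi_n\ge k)=c_0^k$ for $k\in\Z_+$. Given this sequence, open the oriented edges $(i,n)\to(i\pm1,n+1)$ of $\Z\times\Z_+$ independently, with probability $(1-c_0)^{1+\chi_n}$. Then, with positive probability, an infinite open path starts at $(0,0)$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:renorm}]
Apply Proposition~\ref{prop:box} with $p=p_G$ and $\eta=c_0^{26}$, and call $C_1$ its constant. We take $C\ge C_1$. The set $Q_{4w}$ is ready, since the family of ready sets is increasing and non-empty.

\emph{The floors.} Group the layers into consecutive slabs of $h$ layers, and call a slab \emph{clean} if all its layers are good. Let $t_0:=0$, and let $t_1<t_2<\dots$ be the final times of the clean slabs. Let $j_n$ be the number of bad layers in the \emph{floor} $(t_n,t_{n+1}]$. The $j_n$ are i.i.d.

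The first bad layer of a floor lies in its first slab. Each later one lies in the same slab as its predecessor or in the next slab. A union bound over the positions of the first $j$ bad layers gives
\begin{equation}\label{eq:tail}
\PP(j_n\ge j)\le(2h\delta)^j,\qquad j\ge1.
\end{equation}

\emph{The renormalized process.} Condition on $\xi$, and set
\[
Z_n:=\bigl\{i\in\Z:\ (\zeta_{t_n}(Q_{4w})-iwe_1)\cap Q_{4w}\text{ is ready}\bigr\}.
\]
Then $0\in Z_0$. Condition also on the configuration up to time $t_n$, and let $i\in Z_n$. Say that the edge $i\to i\pm1$ \emph{succeeds} if the open paths inside $iwe_1+Q_{6w}$, issued from the ready set at $i$, suffice to put $i\pm1$ in $Z_{n+1}$.

If $j_n=0$, an edge succeeds with probability at least $1-c_0^{26}$. If $j_n=j\ge1$, the floor consists of $k\le j$ slabs that are not clean, followed by a clean one. Use the second bound of Proposition~\ref{prop:box} $k$ times with $y=0$, together with Lemma~\ref{lem:thin}. This shows that an open path reaches $iwe_1+Q_{4w}$ at the start of the clean slab with probability at least $p_B^j\vt^{C_1k}$. Using that bound once more, with $y=\pm we_1$, we see that the edge succeeds with probability at least
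\[
\pi_j:=(p_B\vt^{2C_1})^j.
\]

\emph{Domination.} Edges issued from points at distance at least $13$ succeed independently. Fix $B\subseteq\Z$, and let $U$ be the set of edges from $Z_n$ to $B$. At least $|U|/26$ of them have the same direction and starting points congruent modulo $13$. The conditional probability that $Z_{n+1}\cap B=\emptyset$ is thus at most $c_0^{|U|}$ if $j_n=0$, and at most
\[
(1-\pi_j)^{|U|/26}\le(1-\pi_j/26)^{|U|}\qquad\text{if }j_n=j\ge1.
\]
Let $D$ be the smallest integer with $(1-c_0)^D\le p_B\vt^{2C_1}/26$. In both cases, the bound is at most $\bigl(1-(1-c_0)^{1+Dj_n}\bigr)^{|U|}$. By Lemma~\ref{lem:avoid}, $\PP(Z_n\neq\emptyset\mid\xi)$ is at least the probability of surviving $n$ steps in the independent bond model whose edges at level $k$ are open with probability $(1-c_0)^{1+Dj_k}$.

We have $D=O(\log(1/(p_B\vt)))$ and $h\le\lceil\exp(C_1\log^3(1/\vt))\rceil$. For large $C$, the hypothesis on $\delta$ therefore implies $2h\delta\le c_0^D$. By~\eqref{eq:tail}, $\PP(Dj_n\ge k)\le c_0^k$ for all $k$, so we can couple the sequences with $Dj_n\le\chi_n$. Theorem~\ref{thm:HSST} now shows that an infinite open path starts in $Q_{4w}$ with positive probability. A union bound and translation invariance give the same for the origin.
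\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
For (i), take $\vt=(p_G-p_c)/2$ in Proposition~\ref{prop:renorm} and use Lemma~\ref{lem:mf}. For (ii), apply the proposition with $\delta=0$. It shows that $\theta_L(p)<\vt$ for every $p<p_c$. Since $\theta_L$ is a polynomial in $p$,
\begin{equation}\label{eq:crit}
\theta_L(p_c)\le\vt\qquad\text{for }L=\lceil\exp(C\log^3(1/\vt))\rceil\text{ and all }\vt\in(0,1/2].
\end{equation}
This is (ii).
\end{proof}

\section{Extinction above the mean-critical point}\label{sec:ext}

This section proves Theorem~\ref{thm:general}(iii). We first need a subcritical estimate at a controlled scale.

\begin{lemma}\label{lem:sub}
For all small $\eps>0$, there is an integer $n\in[1/\eps,\exp(C|\log\eps|^3)]$ such that $\theta_n(p_c-\eps)\le e^{-1/(8\eps)}$.
\end{lemma}

\begin{proof}
We use the OSSS inequality~\cite{OSSS}, in the manner of~\cite{DRT}. It implies the following. Suppose that a randomized algorithm determines an increasing event $E$ of finitely many independent Bernoulli$(p)$ variables, and reveals each variable with probability at most $\varrho$. Then $\PP_p(E)(1-\PP_p(E))\le\varrho\,\frac{d}{dp}\PP_p(E)$.

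Let $L$ be given by~\eqref{eq:crit} with $\vt=\eps^2$, and let $n:=\lceil L/\eps^2\rceil$. We determine $\{\zeta_n\ne\emptyset\}$ using the sites $(x,i)$ with $|x|\le i\le n$. Choose $k$ uniformly in $\{1,\dots,n\}$. Go down through $H_k,\dots,H_1$, revealing a site only if it lies in $H_k$ or an open path leads from it to $H_k$; the sites already revealed decide this. We then know $\zeta_k$. If $\zeta_k\ne\emptyset$, reveal all the sites above $H_k$.

A site of $H_i$ is revealed with probability $\theta_{k-i}$ if $i\le k$, and with probability $\theta_k$ if $i>k$. For $p\le p_c$, we may thus take $\varrho=\frac2n\sum_{j=0}^n\theta_j\le4\eps^2$. Since $\theta_n\le1/2$, we get $(\log\theta_n)'\ge1/(8\eps^2)$ on $[p_c-\eps,p_c]$. Integrate over this interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(iii)]
Put $p:=p_c-\eps$ and $u:=A\eps|\log\eps|^3$, and assume $v\ge u$. The large constant $A$ is chosen below, and $\eps$ is then taken small. Let $n$ be as in Lemma~\ref{lem:sub}, and write $\phi:=\phi_\nu$. Let $\nu_t$ be the mixture giving weight $t$ to $\nu$ and weight $1-t$ to the point $p$. Let $f(t)$ be the probability of $\{\zeta_n\ne\emptyset\}$ under $\nu_t$. In the spirit of~\cite{AG}, we compare the positive and negative terms of $f'$.

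\emph{The derivative.} For $1\le i\le n$, let $K_i$ count the sites of $H_i$ that are adjacent to $\zeta_{i-1}$ and from which an open path leads to $H_n$. The last condition is void when $i=n$. Let $N_i$ count the open ones among them. These are exactly the sites of $H_i$ lying on a \emph{crossing}, that is, on an open path from the origin to $H_n$.

The variable $K_i$ is independent of $\xi_i$ and of the states in $H_i$. Moreover, $\{\zeta_n\neq\emptyset\}=\{N_i\ge1\}$. Put $\pi(k):=\sum_i\PP(K_i=k)$. Differentiating layer by layer gives
\begin{equation}\label{eq:der}
f'(t)=2\eps\,\pi(1)-\sum_{k\ge2}\bigl(\phi(k)-(1-p)^k\bigr)\pi(k).
\end{equation}
Also,
\[
\PP(N_i=1\mid K_i=k)=\psi(k):=\int kx(1-x)^{k-1}\,\nu_t(dx),
\]
and $\psi(1)\ge p_c/2$.

\emph{The positive term.} Suppose $N_i=K_i=1$. Then $i<n$, because $K_n$ is never equal to $1$. All crossings pass through the same site $(y,i)$. If one of them entered it by a step $e$ and left it by a step $e'\ne e$, then $(y-e+e',i)$ would be a second site counted by $K_i$. Since crossings can be concatenated at $(y,i)$, they all enter and leave it by one and the same step. In particular, $N_{i+1}=1$.

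A maximal run of indices with $N_i=K_i=1$ therefore corresponds to a straight open segment, and it is followed by an index with $N_i=1$ and $K_i\ge2$. The probability that $Q_n\times[1,n]$ contains a straight open segment of $b$ sites is at most $2dn(2n+1)^dm^b$. This is at most $n^{-d-2}$ for a suitable integer $b\le C\log n\le C|\log\eps|^3$. Taking expectations, we obtain
\begin{equation}\label{eq:runs}
\psi(1)\pi(1)\le b\sum_{k\ge2}\psi(k)\pi(k)+n^{-d-1}.
\end{equation}

\emph{The negative terms.} For $k\ge2$, Jensen's inequality gives
\[
\phi(k)\ge\phi(2)^{k/2}\ge\bigl((1-m)^2+u\bigr)^{k/2}\ge(1-m+u/3)^k.
\]
We have $1-p=1-m+2\eps\le1-m+u/6$ and $1-m+u/3\le1$. It follows that $(1-p)^k\le(1-u/6)^k\phi(k)$. Every term of the sum in~\eqref{eq:der} is thus non-negative, and
\[
\phi(k)-(1-p)^k\ge ku\,\phi(k)/12\qquad\text{for }2\le k\le1/u.
\]
Next, $\phi(1)\phi(k-1)\le\phi(k)$ and $(1-m)(1-p)^{k-1}\le(1-p)^k\le\phi(k)$. Hence $\psi(k)\le k\phi(k)/(1-m)$, and
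\begin{equation}\label{eq:gain}
\phi(k)-(1-p)^k\ge c\,u\,\psi(k)\qquad\text{for }2\le k\le1/u.
\end{equation}
For $k>1/u$, the hypothesis on the support gives $\psi(k)\le k(1-p_c/2)^{k-1}\le Ce^{-c/u}$.

\emph{Conclusion.} Insert~\eqref{eq:runs} and~\eqref{eq:gain} into~\eqref{eq:der}. The terms with $2\le k\le1/u$ contribute at most $(C\eps b-cu)\sum\psi(k)\pi(k)$, which is non-positive for large $A$. Since $\sum_k\pi(k)\le n$, we are left with
\[
f'(t)\le C\bigl(bn\,e^{-c/u}+n^{-d-1}\bigr).
\]
As $f(0)=\theta_n(p_c-\eps)$, under $\nu$ we have
\[
\EE|\zeta_n|\le(2n+1)^df(1)\le(2n+1)^d\bigl(e^{-1/(8\eps)}+Cbn\,e^{-c/u}+Cn^{-d-1}\bigr).
\]
By the bounds on $n$, this is less than $1$ for small $\eps$. Disjoint time intervals are independent and identically distributed, so $\EE|\zeta_{kn}|\le(\EE|\zeta_n|)^k\to0$. Thus $\Theta(\nu)=0$.
\end{proof}

\section{Proof of the main results}\label{sec:end}

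\begin{proof}[Proof of Theorem~\ref{thm:general}]
Part (iii) was proved above. For (i), Jensen's inequality gives $\phi_\nu(k)\ge(1-m)^k$. Proposition~\ref{prop:moments} then yields $\Theta(\nu)\le\theta(m)\le\theta(p_c)=0$.

For (ii), take $K:=A|\log\eps|^3$ and $\eps_0\le(1-p_c)/2$. If $A$ is a large constant, Theorem~\ref{thm:quant}(i) gives
\[
\Theta\bigl(p_c+\eps/2,\ p_c/4,\ e^{-p_cK/4}\bigr)>0.
\]
If $C$ is large compared with $A$, the hypotheses of (ii) imply those of Corollary~\ref{cor:rare}, which concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $p_B\le p_c-q\gamma/\delta$, the mean is at most $p_c$. The upper bound in (i) thus follows from Theorem~\ref{thm:general}(i).

For the lower bound, let $a>0$ be small and set $\gamma':=a\gamma/\log^3(2/(q\gamma))\le\gamma$. By monotonicity, it suffices to prove percolation with good parameter $p_c+\gamma'$ and bad parameter $p_B:=p_c-q\gamma'/2$. For this law,
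\[
\eps\in[q\gamma'/2,\ q\gamma'],\qquad v\le4q\gamma'^2\le8\eps\gamma',\qquad m-p_B\le2\gamma'.
\]
Moreover, $|\log\eps|\le C\log(1/a)\log(2/(q\gamma))$, so that $\gamma'|\log\eps|^3\le Ca\log^3(1/a)$. Theorem~\ref{thm:general}(ii) therefore applies once $a=a(d)$ is small enough. This proves (i), and in particular $p_B^*<p_c$.

For (ii), write $p_B=p_c-q\gamma/\delta+\eps/\delta$. The mean is then $p_c+\eps$, and the variance is $(q/\delta)(\gamma-\eps)^2$. The law is carried by an interval of length $O(\gamma)$ around $p_c$. If $\eps=A\gamma^2|\log\gamma|^3$ with $A$ large, Theorem~\ref{thm:general}(ii) gives percolation for small $\gamma$. If $\eps=a\gamma^2/|\log\gamma|^3$ with $a$ small, Theorem~\ref{thm:general}(iii) excludes it for small $\gamma$. Monotonicity in $p_B$ gives both bounds.
\end{proof}

\end{document}
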